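\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Quantum master equations from classical Lagrangians with arbitrary stochastic forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which bilinear master equations can be obtained by quantizing a classical Lagrangian with stochastic forces and averaging over the noise. The number of degrees of freedom is arbitrary, and the forces may be colored, non-Gaussian and nonlinear. A model with a given linear relation between canonical and physical variables exists if and only if this relation reproduces the Poisson brackets of the damped motion and the accumulated noise matrix is nonnegative. Every bilinear equation that preserves positivity is reached for a suitable relation. Necessity follows from a rigidity theorem for random unitary operators. It implies that a Gaussian channel is a mixture of unitary evolutions only if it is a linear canonical transformation followed by a random displacement.
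\end{abstract}

\maketitle

\section{Introduction}

Quantum systems that lose energy and coherence to their surroundings are usually described by master equations. Such an equation can be postulated in a form that guarantees positivity \cite{Lind}, or extracted from a Hamiltonian model of the reservoir \cite{CL,HPZ}. There is also a more economical route, in which no reservoir appears. One takes a classical Lagrangian containing friction, such as that of Bateman, Caldirola and Kanai (BCK) \cite{BCK}, adds random forces, quantizes it, and averages the unitary evolution over the forces. The early work is reviewed in \cite{Dek}.

Dodonov, Mizrahi and Dodonov \cite{DMD} carried out this program for one oscillator and two Gaussian white-noise forces. They obtained the bilinear master equations with translationally invariant damping, and left colored noise for further study. They expected the method to fail for other forms of damping and for generic multidimensional systems, for lack of a Lagrangian.

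Parts of the problem are understood from other work. Every linear system has a first-order Lagrangian, if the symplectic form may depend on time \cite{KLS,GK}. Averages over colored Gaussian noise were studied in \cite{Bud,DF}, and the Wigner function of a linear open system can be generated by a classical Langevin equation \cite{CRV,FRH,Hogg}. These constructions give \emph{sufficient} conditions. They do not tell us what could be achieved with more general noise, for instance with a random anharmonic potential. In a Hilbert space of finite dimension that question is computationally hard \cite{LW,BBS}. It is also known there that general noise is powerful: every dynamical semigroup that leaves the maximally mixed state invariant becomes a mixture of unitary evolutions after a finite time \cite{Wat,KLPR,BD}.

Our aim is to find the exact range of the method for bilinear master equations. We allow any number of degrees of freedom, any time-dependent drift and diffusion, and any random Hamiltonian. The answer is a pair of matrix conditions (Theorem \ref{T1}). Their sufficiency follows by combining the ideas of \cite{DMD,KLS,GK,CRV}, and it extends the result of \cite{DMD} to all bilinear equations that preserve positivity. The main new point is their \emph{necessity}, which shows that no kind of classical noise can do more than linear Gaussian forces. It rests on a classification of the linear phase-space maps that a random evolution can follow with bounded error (Theorem \ref{T2}). As a consequence we find all Gaussian channels that are mixtures of unitary evolutions.

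Section \ref{S2} recalls the master equations and what is known about such mixtures. Section \ref{S3} contains the new results, and Sec.~\ref{S4} the conclusions. The proof of Theorem \ref{T2} is given in Appendices \ref{AA} and \ref{AB}.

\section{Bilinear master equations and random unitary maps}
\label{S2}

We put $\hbar=1$ and collect the dimensionless coordinates and momenta in the vector $q=(x_1,\dots,x_n,p_1,\dots,p_n)$. The general bilinear master equation, written for the Wigner function, is
\begin{equation}
\frac{\partial W}{\partial t}=-\frac{\partial}{\partial q_i}\big[(Aq)_iW\big]+D_{ij}\frac{\partial^2W}{\partial q_i\partial q_j}.
\label{FP}
\end{equation}
The real matrices $A(t)$ and $D(t)=D(t)^T$ are continuous in time. We do not assume that $D$ is nonnegative. The characteristic function $\chi_t(k)=\int e^{ik\cdot q}W\,dq$ evolves as
\begin{equation}
\chi_t(k)=e^{-k\cdot Y_tk/2}\,\chi_0(X_t^Tk),
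\label{sol}
\end{equation}
where $X_0=1$, $Y_0=0$ and
\begin{equation}
\dot X=AX,\qquad \dot Y=AY+YA^T+2D.
\label{XY}
\end{equation}
The Poisson brackets of the damped trajectory $X_tq$ form the matrix
\begin{equation}
\Theta_t=X_t\Omega X_t^T,\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\label{Theta}
\end{equation}
A matrix $S$ is symplectic if $S\Omega S^T=\Omega$, so $\Theta_t-\Omega$ measures the effect of friction.

The map (\ref{sol}) is completely positive, and is then called a Gaussian channel, if and only if $Y_t+\frac i2(\Omega-\Theta_t)\ge0$ \cite{HW}. Mere preservation of positivity already implies $Y_t\ge0$. Indeed, the variance of $k\cdot q$ at time $t$ can be brought arbitrarily close to $k\cdot Y_tk$ by squeezing the initial state.

For one oscillator it is customary to write
\begin{equation}
A=\begin{pmatrix}\mu-\lambda&1/m\\-m\omega_0^2&-\mu-\lambda\end{pmatrix}.
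\label{A1}
\end{equation}
The family obtained in \cite{DMD} has $\mu=\lambda$. It also has $D\ge0$, since $D$ is there the intensity of a white noise. This leaves out the exact Hu--Paz--Zhang equation \cite{HPZ}, in which $D_{xx}=0$ while in general $D_{xp}\ne0$.

Averaging over classical noise produces a \emph{mixed unitary} map. In the Heisenberg picture it reads
\begin{equation}
\Phi(B)=\E\,[U^\dagger BU],
\label{MU}
\end{equation}
where $U$ is a random unitary operator and $\E$ is the average. Such a map preserves both the identity and the trace. This is why classical noise by itself cannot imitate relaxation at a finite temperature \cite{GF}, and why the BCK scheme needs the rescaled momentum $p=e^{-\Gamma_t}P$, with $\dot\Gamma_t$ the friction coefficient.

Preservation of the identity and the trace is not sufficient for (\ref{MU}) \cite{KM,LS}. For Gaussian channels, the closest result known to us is that of Ivan, Sabapathy and Simon \cite{ISS}. They showed that the one-mode phase conjugator with unit gain and \emph{minimal} noise passes this test but is not mixed unitary. That channel is an extreme point of the set of all channels. Noisier channels are not, and the finite-dimensional results \cite{Wat,KLPR,BD} suggest that enough noise should make them mixed unitary. We shall see that it does not.

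\section{From arbitrary classical noise to quantum master equations}
\label{S3}

We first say what is meant by the method in its most general form. Let $\hat Q$ be the $2n$ canonical operators on $L^2(\mathbb R^n)$, with $[\hat Q_j,\hat Q_l]=i\Omega_{jl}$. The Weyl operators $w(k)=\exp(ik\cdot\hat Q)$ satisfy
\begin{equation}
w(k)w(l)=e^{-ik\cdot\Omega l/2}\,w(k+l).
\label{Weyl}
\end{equation}
A \emph{noise model} consists of two objects.

(i) A family of random unitary operators $U_t$, independent of the initial state $\rho_0$. It may come from any random Lagrangian and any rule of quantization. No restriction is put on its statistics.

(ii) A \emph{frame}, that is, a deterministic, invertible, continuously differentiable matrix $T_t$ with $T_0=1$. It defines the physical variables by $q=T_tQ$.

The frame of \cite{DMD} is $T_t=\mathrm{diag}(1,e^{-\Gamma_t})$. The physical Wigner function is obtained from the averaged canonical one by the change of variables $q=T_tQ$, so that
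\begin{equation}
\chi_t(k)=\Tr\big[\rho_0\,\Phi_t\big(w(T_t^Tk)\big)\big].
\label{model}
\end{equation}
We say that the model \emph{reproduces} Eq.~(\ref{FP}) if (\ref{model}) equals (\ref{sol}) for all $\rho_0$, $k$ and $t$.

\subsection{Classical treatment}

Consider the Langevin equation with $2n$ forces $f_t$,
\begin{equation}
\dot q=Aq+f_t.
\label{Lang}
\end{equation}
Following \cite{KLS,GK}, we use $\Theta_t^{-1}$ as an integrating factor:
\begin{equation}
L=q\cdot\Theta_t^{-1}\Big(\tfrac12\dot q-\tfrac12Aq-f_t\Big).
\label{L}
\end{equation}
The matrix $\Theta^{-1}$ is antisymmetric and has the derivative $-\Theta^{-1}A-A^T\Theta^{-1}$. Hence the Euler--Lagrange equation of (\ref{L}) is $\Theta^{-1}(\dot q-Aq-f)=0$.

The variables $Q=T_t^{-1}q$ are canonical for (\ref{L}) when
\begin{equation}
T_t\Omega T_t^T=\Theta_t.
\label{frame}
\end{equation}
Equivalently, $S_t=T_t^{-1}X_t$ is symplectic. In that case $L=\frac12Q\cdot\Omega^{-1}\dot Q-H$, with
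\begin{equation}
H=\tfrac12Q\cdot\Omega^{-1}\dot S_tS_t^{-1}Q+Q\cdot\Omega^{-1}T_t^{-1}f_t.
\label{H}
\end{equation}

Frames obeying (\ref{frame}) always exist, since we may choose any symplectic $S_t$ with $S_0=1$ and put $T_t=X_tS_t^{-1}$. If $S_t$ is the flow of $n$ undamped oscillators, the Legendre transform of (\ref{H}) is an ordinary Lagrangian in configuration space. Its coordinates, however, are in general combinations of the physical $x$ and $p$.

\subsection{Quantum treatment}

Assume (\ref{frame}), and let
\begin{equation}
\eta_t=\int_0^tX_tX_s^{-1}f_s\,ds
\label{eta}
\end{equation}
be the solution of (\ref{Lang}) that starts at the origin. The Hamiltonian (\ref{H}) is quadratic. Up to a phase, its propagator $U_t$ is the metaplectic operator of $S_t$ followed by the displacement through $T_t^{-1}\eta_t$. This expression involves only $\eta_t$. It therefore also defines $U_t$ for forces that, like white noise, are derivatives of continuous processes.

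For each realization we have $T_tU_t^\dagger\hat QU_t=X_t\hat Q+\eta_t$, and so
\begin{equation}
\Phi_t\big(w(T_t^Tk)\big)=\E\big[e^{ik\cdot\eta_t}\big]\,w(X_t^Tk).
\label{avg}
\end{equation}
For centered Gaussian forces this gives (\ref{sol}) with $Y_t=\E[\eta_t\eta_t^T]$. Differentiating, we recover the familiar relation (cf.\ \cite{CRV,FRH}) between the diffusion matrix and the correlation function $\kappa(t,s)=\E[f_tf_s^T]$:
\begin{equation}
2D=\int_0^t\big[X_tX_s^{-1}\kappa(s,t)+\kappa(t,s)(X_tX_s^{-1})^T\big]ds.
\label{Dk}
\end{equation}

Now let $D(t)$ be given. If $D\ge0$, the white noise with $\kappa=2D(t)\delta(t-s)$ reproduces Eq.~(\ref{FP}). If we know only that $Y_t\ge0$, we take a standard Gaussian vector $\zeta$ and put
\begin{equation}
\eta_t=Y_t^{1/2}\zeta,\qquad f_t=\dot\eta_t-A\eta_t.
\label{force}
\end{equation}
This process $\eta_t$ is continuous, starts at zero and has covariance $Y_t$. So the colored force (\ref{force}) reproduces Eq.~(\ref{FP}). We have proved the ``if'' part of the following statement.

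\begin{theorem}
\label{T1}
A noise model with a given frame $T_t$ that reproduces Eq.~(\ref{FP}) exists if and only if, for all $t$,
\begin{equation}
T_t\Omega T_t^T=X_t\Omega X_t^T\quad\mbox{and}\quad Y_t\ge0.
\label{crit}
\end{equation}
When these conditions hold, the Lagrangian (\ref{L}) with Gaussian forces is such a model.
\end{theorem}

In particular, every bilinear master equation that preserves positivity is obtained from some Lagrangian with stochastic forces. This includes the Hu--Paz--Zhang equation and arbitrary anisotropic damping.

\subsection{Necessity of the conditions}

Fix $t$, and put $Z=T_t^{-1}X_t$ and $Y'=T_t^{-1}Y_t(T_t^{-1})^T$. By (\ref{sol}) and (\ref{model}), a model reproduces the master equation at this time exactly when
\begin{equation}
\Phi\big(w(k)\big)=e^{-k\cdot Y'k/2}\,w(Z^Tk).
\label{G}
\end{equation}
The left side has norm at most one, so $Y'\ge0$. This is the second condition in (\ref{crit}).

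Next, apply (\ref{G}) to an operator whose Weyl symbol is a broad Gaussian. The map $\Phi$ convolves the symbol with a probability distribution and replaces its argument $Q$ by $ZQ$. Thus the trace is divided by $|\det Z|$. Unitary operators preserve the trace, so
\begin{equation}
|\det Z|=1.
\label{det}
\end{equation}
It remains to show that $Z$ is symplectic. For $n\ge2$ this is much stronger than (\ref{det}), and it cannot be read off from the individual operators $U$, which need not be Gaussian.

We prove it under a weaker hypothesis than (\ref{G}). We also let $U$ be a random \emph{isometry}, $U^\dagger U=1$, because isometries arise as limits of unitary operators. Let us say that $U$ \emph{follows $Z$ with bounded noise} if there is a finite $\nu$ such that
\begin{equation}
\E\,\big\|\big[w(k)U-Uw(Z^Tk)\big]\psi\big\|^2\le\nu^2|k|^2
\label{BN}
\end{equation}
for all $k$ and all unit vectors $\psi$. For small $k$, this bounds the mean square deviation of the evolved variables from $Z\hat Q$, uniformly in the initial state. The left side of (\ref{BN}) equals
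\begin{equation}
2-2\,\mathrm{Re}\,\langle\psi|w(Z^Tk)^\dagger\,\Phi\big(w(k)\big)|\psi\rangle,
\label{BN2}
\end{equation}
so the condition depends only on the averaged map $\Phi$.

\begin{theorem}
\label{T2}
Let $Z$ be a real $2n\times2n$ matrix. A random isometry that follows $Z$ with bounded noise exists if and only if either $Z$ is symplectic or $|\det Z|>1$.
\end{theorem}

The ``only if'' part is proved in Appendix \ref{AA}. The idea is that, when $Z$ preserves volume, averaging over the noise and over a large region of phase space yields a trace. In that trace the commutators of the noise operators vanish, so the noise cannot compensate for a change in the commutation relations. The ``if'' part is proved in Appendix \ref{AB}.

For the map (\ref{G}), the expression (\ref{BN2}) is $2-2e^{-k\cdot Y'k/2}\le\|Y'\|\,|k|^2$. So Theorem \ref{T2} applies, and by (\ref{det}) the matrix $Z$ is symplectic. This is the first condition in (\ref{crit}), and Theorem \ref{T1} is proved.

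The argument used only one instant of time, and so it is a statement about channels. It also survives approximation. Call $\Phi$ a \emph{limit} of maps $\Phi_j$ if $\Phi_j(w(k))\to\Phi(w(k))$ weakly for every $k$. This amounts to pointwise convergence of the characteristic functions for every initial state. Appendix \ref{AB} shows that a limit of mixed unitary maps has the form (\ref{MU}) with a random isometry. Together with Theorem \ref{T2}, this gives the following.

\begin{corollary}
\label{C1}
A Gaussian channel (\ref{G}) is mixed unitary if and only if $Z$ is symplectic. It is then a linear canonical transformation followed by a random displacement. If $Z$ is not symplectic and $|\det Z|\le1$, the channel is not even a limit of mixed unitary maps.
\end{corollary}

The obstruction is not confined to quadratic potentials or Gaussian reservoirs. Suppose that the exact Heisenberg operators of an open system, initially uncorrelated with its reservoir, have the form
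\[
\hat q(t)=X_t\hat q+\hat\xi_t,\qquad \langle(k\cdot\hat\xi_t)^2\rangle\le\nu_t^2|k|^2,
\]
with the bound valid for all initial states of the system. This holds for a linear quantum Langevin equation with noise of finite variance. It remains true after adding any bounded force, such as that of a periodic potential, because such a force adds a bounded operator to $\hat\xi_t$.

Let $\Psi$ be a purification of the total initial state. Duhamel's formula gives
\[
\big\|(e^{ik\cdot\hat q(t)}-e^{ik\cdot X_t\hat q})\Psi\big\|
\le\int_0^1\!\big\|k\cdot\hat\xi_t\,e^{irk\cdot X_t\hat q}\Psi\big\|dr .
\]
The right side is at most $\nu_t|k|$, since $e^{irk\cdot X_t\hat q}$ changes only the state of the system. By (\ref{BN2}), a noise model for this dynamics follows $T_t^{-1}X_t$ with bounded noise, and so does a limit of such models. Therefore a frame with $|\det T_t|\ge|\det X_t|$ must again obey (\ref{frame}).

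\subsection{Examples}

\emph{One oscillator.} For $n=1$ we have $\Theta_t=\Omega\det X_t$, so (\ref{frame}) only fixes $\det T_t$. The BCK frame with $\dot\Gamma_t=2\lambda$ satisfies it for the drift (\ref{A1}) with \emph{any} $\mu$. With $u=\dot x-(\mu-\lambda)x$, a suitable Lagrangian is
\begin{equation}
L=e^{\Gamma_t}\Big(\tfrac12mu^2-\tfrac12m\omega_0^2x^2+xF_t+uG_t\Big).
\label{L1}
\end{equation}
The physical momentum is $p=mu+G_t$, and the equations of motion are (\ref{Lang}) with $f=(-G/m,F)$. For $\mu=\lambda$ this is the Lagrangian of \cite{DMD}. The restriction to translationally invariant damping is thus unnecessary.

\emph{Coupled oscillators.} Take unit masses, a constant damping matrix $C$ and a constant stiffness matrix $K$, so that
\begin{equation}
A=\begin{pmatrix}0&1\\-K&-C\end{pmatrix}.
\label{An}
\end{equation}
It is natural to require that the physical coordinates be the coordinates of the Lagrangian. Then the upper block row of $T_t$ is $(1,0)$, and (\ref{frame}) forces
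\[
\Theta_t=\begin{pmatrix}0&M\\-M^T&B\end{pmatrix},\qquad M_0=1,\quad B_0=0,
\]
with $B$ antisymmetric. The equation $\dot\Theta=A\Theta+\Theta A^T$ gives $M=M^T$ and
\begin{align*}
\dot M&=B-MC^T,\\
\dot B&=MK^T-KM-CB-BC^T.
\end{align*}
The antisymmetric part of the first line is $2B=MC^T-CM$, and at $t=0$ it shows that $C=C^T$. The symmetric part then gives $M=e^{-Ct}$, whence $B=0$. The second line becomes $e^{-Ct}K^T=Ke^{-Ct}$, so $K$ is symmetric and commutes with $C$.

Conversely, for such matrices the Lagrangian
\[
L=\dot x\cdot e^{Ct}\big(\tfrac12\dot x+G_t\big)-x\cdot e^{Ct}\big(\tfrac12Kx-F_t\big)
\]
gives (\ref{Lang}) with $p=e^{-Ct}P$ and $f=(-G,F)$. We arrive at the following criterion.

\begin{corollary}
\label{C2}
Let the drift be (\ref{An}) and let $Y_t\ge0$. Equation (\ref{FP}) is reproduced by a noise model whose coordinates are the physical ones if and only if $C$ and $K$ are symmetric and commute.
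\end{corollary}

Commutation of $C$ and $K$ is the classical condition for the existence of normal modes \cite{CO}. Corollary \ref{C2} confirms, in this setting, the failure for generic systems expected in \cite{DMD}. It also shows that no choice of noise can repair it.

\emph{Balanced loss and gain.} Let $n=2$, $T_t=1$, $A=\mathrm{diag}(-\lambda,\lambda,-\lambda,\lambda)$ and $D=d\cdot1$, with $d\ge\lambda/2>0$. This is a Lindblad semigroup in which one mode is damped and the other amplified. It preserves both the identity and the trace, since $\det X_t=1$. But $X_t$ is not symplectic for any $t>0$. By Corollary \ref{C1}, the evolution is never mixed unitary, nor a limit of such maps, however large $d$ and $t$ may be. The eventual mixed unitarity found in finite dimensions \cite{KLPR,BD} therefore fails for oscillators.

\section{Summary and conclusions}
\label{S4}

We have characterized the bilinear master equations that follow from classical Lagrangians with stochastic forces. The diffusion is restricted only by $Y_t\ge0$, which every physical evolution satisfies. The friction must be carried entirely by the relation between canonical and physical variables, and this relation is fixed up to a canonical transformation. Nonlinear or non-Gaussian noise does not enlarge the family. For Gaussian channels, this reduces mixed unitarity to the single matrix equation $Z\Omega Z^T=\Omega$.

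Neither hypothesis behind the rigidity can be dropped. Appendix \ref{AB} shows that limits of random unitary evolutions can follow any volume-expanding matrix with bounded noise. It also shows that noise of infinite variance can realize volume-preserving matrices that are not symplectic.

Some questions lie outside our results. The noise in the volume-expanding construction is not Gaussian, and we have not decided when an exactly Gaussian amplifier is a limit of mixed unitary maps. We have considered only deterministic linear frames. Finally, as in \cite{DMD}, a model is required to reproduce the state at each time, and we make no claim about the statistics of successive measurements.

\appendix

\section{Derivation of the rigidity}
\label{AA}

Suppose that the random isometry $U$ satisfies (\ref{BN}). We show that $|\det Z|\ge1$, and that equality forces $Z$ to be symplectic.

Two earlier ideas are used. The construction of a trace from almost commuting Hilbert--Schmidt operators goes back to Connes \cite{Con}. The final commutator argument is modeled on Battle's proof of the Balian--Low theorem \cite{Bat}. The trace is essential, since without it different commutation relations can be bounded perturbations of one another \cite{HR,Gao}.

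We write $w_Z(k)=w(Z^Tk)$. These operators obey (\ref{Weyl}) with $Z\Omega Z^T$ in place of $\Omega$. For a random operator $a$, let $\|a\|$ be the essential supremum of its operator norm, and let $\|a\|_2^2=\E\Tr a^\dagger a$.

\subsection{Comparison of volumes}

With $g_R(k)=(R^2/2\pi)^ne^{-R^2|k|^2/2}$, define
\[
\sigma=\int g_R(k)w(k)\,dk,\qquad \sigma_Z=\int g_R(k)w_Z(k)\,dk.
\]
Their Weyl symbols are $e^{-|Q|^2/2R^2}$ and $e^{-|ZQ|^2/2R^2}$. Both operators tend strongly to $1$ as $R\to\infty$.

Since $\Phi(w(k))-w_Z(k)=\E\,U^\dagger[w(k)U-Uw_Z(k)]$, condition (\ref{BN}) bounds the norm of this difference by $\nu|k|$. Hence
\begin{equation}
\|\Phi(\sigma)-\sigma_Z\|\le\nu\sqrt{2n}/R.
\label{close}
\end{equation}

The matrix $Z$ is invertible. To see this, suppose that $Zz=0$ with $z\neq0$. Fix a unit vector $\psi$ and take $R$ large. Displacing $\psi$ to infinity along $z$ gives vectors that tend weakly to zero, while the mean value of $\sigma_Z$ stays constant and close to $1$. The operator $\Phi(\sigma)$ is of trace class, so its mean value tends to zero. This contradicts (\ref{close}).

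For large $R$, both $\sigma$ and $\sigma_Z$ are therefore positive multiples of Gaussian density operators. With $N=(R^2/2)^n$,
\[
\Tr\sigma^2=N,\qquad
\Tr\sigma_Z^2=\frac N{|\det Z|}=2^{-n}\Tr\sigma_Z.
\]
Let $\Pi=1-UU^\dagger$. Using $\|\sigma U\|_2^2+\|\Pi\sigma\|_2^2=\Tr\sigma^2$ and (\ref{close}), we obtain
\begin{align}
&\|\sigma U-U\sigma_Z\|_2^2+\|\Pi\sigma\|_2^2\notag\\
&\quad=\Tr\sigma^2+\Tr\sigma_Z^2-2\Tr[\Phi(\sigma)\sigma_Z]\notag\\
&\quad=N\big[1-|\det Z|^{-1}+O(1/R)\big].
\label{vol}
\end{align}
The left side is nonnegative, so $|\det Z|\ge1$. From now on we assume $|\det Z|=1$.

\subsection{Construction of a trace}

Write $a\simeq b$ when $\|a-b\|_2^2=o(N)$ as $R\to\infty$. This relation is preserved by taking adjoints, and by multiplying on either side by a fixed bounded random operator. Equation (\ref{vol}) gives
\[
\sigma U\simeq U\sigma_Z,\qquad \Pi\sigma\simeq0.
\]
Conjugation by $w(k)$ translates a Weyl symbol by a fixed vector, whereas our symbols have widths of order $R$. So for each $k$,
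\[
w(k)\sigma\simeq\sigma w(k),\qquad w(k)\sigma_Z\simeq\sigma_Zw(k).
\]
Put $v(k)=U^\dagger w(k)U$. The relations above imply
\begin{equation}
v(k)\sigma_Z\simeq U^\dagger w(k)\sigma U\simeq U^\dagger\sigma w(k)U\simeq\sigma_Zv(k).
\label{comm}
\end{equation}
They also imply $\Pi w(l)U\sigma_Z\simeq\Pi\sigma w(l)U\simeq0$. Inserting $UU^\dagger=1-\Pi$ in $v(k)v(l)$, we find
\begin{equation}
\big[v(k)v(l)-e^{-ik\cdot\Omega l/2}v(k+l)\big]\sigma_Z\simeq0.
\label{vW}
\end{equation}

Let $\mathcal A$ be the $*$-algebra generated by all $v(k)$ and $w_Z(k)$. By (\ref{comm}), every $a\in\mathcal A$ satisfies $a\sigma_Z\simeq\sigma_Za$. The functionals
\[
\tau_R(a)=N^{-1}\,\E\Tr(\sigma_Za\sigma_Z)
\]
are states on $\mathcal A$, with $|\tau_R(a)|\le\|a\|$. By compactness they have a cluster point $\tau$ as $R\to\infty$, in the topology of pointwise convergence on $\mathcal A$. The Schwarz inequality gives
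\begin{align*}
\E\Tr(\sigma_Za\,b\sigma_Z)&=\E\Tr(a\sigma_Z\,\sigma_Zb)+o(N)\\
&=\E\Tr(\sigma_Zba\sigma_Z)+o(N).
\end{align*}
Thus $\tau(ab)=\tau(ba)$.

Let $\mathcal K$ be the Hilbert space obtained from $\mathcal A$ with the scalar product $\langle a,b\rangle=\tau(a^\dagger b)$. Denote its norm by $\|\cdot\|_\tau$. The trace property implies $\|a^\dagger\|_\tau=\|a\|_\tau$, and hence
\begin{equation}
\|ab\|_\tau\le\|a\|\,\|b\|_\tau,\qquad
\|ab\|_\tau\le\|a\|_\tau\|b\|.
\label{ideal}
\end{equation}
The elements of zero norm form a two-sided ideal, and we work modulo this ideal.

By (\ref{vW}), the $v(k)$ then obey the Weyl relations (\ref{Weyl}). They are unitary, because $v(0)=1$ and $v(k)^\dagger=v(-k)$. Finally, applying (\ref{BN}) to the eigenvectors of $\sigma_Z$ yields
\begin{equation}
\|v(k)-w_Z(k)\|_\tau\le\nu|k|.
\label{Lip}
\end{equation}

\subsection{The commutator argument}

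Define unitary operators on $\mathcal K$ by
\[
\mathcal U(k)a=v(k)\,a\,w_Z(k)^\dagger .
\]
With $\Delta=\Omega-Z\Omega Z^T$, they satisfy
\begin{equation}
\mathcal U(k)\mathcal U(l)=e^{-ik\cdot\Delta l/2}\,\mathcal U(k+l).
\label{proj}
\end{equation}
The element $c(k)=\mathcal U(k)1=v(k)w_Z(k)^\dagger$ is unitary, and $\|c(k)-1\|_\tau\le\nu|k|$ by (\ref{Lip}).

Fix $k$. The one-parameter group $r\mapsto\mathcal U(rk)$ is then strongly continuous on the subspace that it generates from the vector $1$. The spectral measure $\alpha$ of this vector obeys
\[
\int r^{-2}|e^{iry}-1|^2\,d\alpha(y)\le\nu^2|k|^2 .
\]
By Fatou's lemma $\alpha$ has a finite second moment. Therefore the limit
\begin{equation}
\xi_k=\lim_{r\to0}\frac{c(rk)-1}{ir}
\label{xi}
\end{equation}
exists in the norm of $\mathcal K$.

We claim that $\langle\xi_k,\xi_l\rangle$ is real. The map $J:a\mapsto a^\dagger$ extends to $\mathcal K$, and $\langle Ja,Jb\rangle=\langle b,a\rangle$. Unitarity of $c(rk)$ gives
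\[
J\,\frac{c(rk)-1}{ir}=c(rk)^\dagger\,\frac{c(rk)-1}{ir}.
\]
Left multiplication by $c(rk)^\dagger$ is a unitary operator on $\mathcal K$. It tends strongly to the identity as $r\to0$, because (\ref{ideal}) gives $\|(c(rk)^\dagger-1)a\|_\tau\le\nu|rk|\,\|a\|$ on the dense set $\mathcal A$. Hence $J\xi_k=\xi_k$, and $\langle\xi_k,\xi_l\rangle=\langle\xi_l,\xi_k\rangle$, as claimed.

Now compute $I_r=\langle1,[\mathcal U(rk),\mathcal U(rl)]\,1\rangle$ in two ways. From (\ref{proj}),
\[
I_r=-ir^2\,k\cdot\Delta l+o(r^2).
\]
On the other hand, the commutator is unchanged if we subtract the identity from both operators. Using $\mathcal U(k)^\dagger=\mathcal U(-k)$ and (\ref{xi}), we get
\begin{align*}
I_r&=\langle c(-rk)-1,\,c(rl)-1\rangle-(k\leftrightarrow l)\\
&=-r^2\big(\langle\xi_k,\xi_l\rangle-\langle\xi_l,\xi_k\rangle\big)+o(r^2)=o(r^2).
\end{align*}
Thus $k\cdot\Delta l=0$ for all $k$ and $l$, and $Z$ is symplectic.

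\section{Limits and explicit constructions}
\label{AB}

\subsection{Limits of mixed unitary maps}

Let the mixed unitary maps $\Phi_j$ have the limit $\Phi$, where $\Phi(w(k))$ is weakly continuous in $k$. This continuity holds for every channel and for (\ref{G}).

The contractions on $L^2(\mathbb R^n)$ form a compact metrizable space in the weak operator topology. So a subsequence of the laws of the random unitary operators converges to the law of a random contraction $V$. For a compact operator $B$, the function $V\mapsto\langle V\psi,BV\psi\rangle$ is continuous in this topology.

Take $B=\int g(k)w(k)dk$ with a Schwartz function $g$. By dominated convergence, the functions $\langle\psi|\E\,V^\dagger w(k)V|\psi\rangle$ and $\langle\psi|\Phi(w(k))|\psi\rangle$ have the same integral against $g$. Both are continuous in $k$, so they coincide. At $k=0$ we obtain $\E\,V^\dagger V=1$. Since $V^\dagger V\le1$, the operator $V$ is almost surely an isometry.

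Conversely, every random isometry is a strong limit of random unitary operators. One keeps its action on the first $j$ vectors of a basis and completes it by the Gram--Schmidt procedure.

\subsection{Volume-expanding matrices}

If $Z$ is symplectic, its metaplectic operator satisfies (\ref{BN}) with $\nu=0$. To finish the proof of Theorem \ref{T2}, let $|\det Z|>1$. We use the frames of Daubechies, Grossmann and Meyer \cite{DGM}.

Choose $b>1$ with $b^{2n}<|\det Z|$. Choose also a smooth real function $\phi$, supported in $[0,b]^n$, with $\sum_{j\in\mathbb Z^n}\phi(x-j)^2=1$. For any function $h$ and any phase-space point $z=(z_x,z_p)$, write $h_z(x)=e^{iz_p\cdot x}h(x-z_x)$. Consider the lattices
\[
\Lambda_1=\mathbb Z^n\times\frac{2\pi}b\mathbb Z^n,\qquad
\Lambda_2=b\mathbb Z^n\times2\pi\mathbb Z^n.
\]
For bounded $h$ supported in $[0,b]^n$, Fourier series on cubes of side $b$ give
\begin{equation}
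\sum_{z\in\Lambda_1}|\langle h_z|\psi\rangle|^2=b^n\!\int|\psi(x)|^2\sum_j|h(x-j)|^2dx.
\label{Pars}
\end{equation}
In particular, $b^{-n}\sum_{z\in\Lambda_1}|\phi_z\rangle\langle\phi_z|=1$.

The functions $\phi_y$ with $y\in\Lambda_2$ are orthonormal. For different positions their supports do not overlap. For equal positions, $\int\phi^2e^{2\pi ij\cdot x}dx=\delta_{j0}$.

The lattice $Z\Lambda_1$ has a lower density than $\Lambda_2$, because $|\det Z|(2\pi/b)^n>(2\pi b)^n$. Tile phase space by large equal cubes. Each of them contains more points of $\Lambda_2$ than of $Z\Lambda_1$. Hence there is an injection $z\mapsto y(z)$ of $\Lambda_1$ into $\Lambda_2$ with $|y(z)-Zz|$ bounded. With independent uniform phases $\vartheta_z$, the operator
\[
U=b^{-n/2}\sum_{z\in\Lambda_1}e^{i\vartheta_z}|\phi_{y(z)}\rangle\langle\phi_z|
\]
is a random isometry.

Averaging over the phases removes the cross terms in (\ref{BN}). With $e_z=e^{ik\cdot Zz}$, the left side of (\ref{BN}) is then at most
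\begin{align*}
&2b^{-n}\sum_z|\langle\phi_z|\psi\rangle|^2\,\big\|[w(k)-e_z]\phi_{y(z)}\big\|^2\\
&\quad+2b^{-n}\sum_z\big|\langle\phi_z|w_Z(k)-e_z|\psi\rangle\big|^2 .
\end{align*}
The norm in the first sum is at most $\|k\cdot(\hat Q-Zz)\phi_{y(z)}\|\le\mathrm{const}\,|k|$, uniformly in $z$. For the second sum, put $h=(k\cdot Z\hat Q)\phi$, which is bounded by $\mathrm{const}\,|k|$. Then $k\cdot Z(\hat Q-z)\phi_z=h_z$, and Duhamel's formula gives
\[
\big|\langle\phi_z|w_Z(k)-e_z|\psi\rangle\big|^2\le\int_0^1\big|\langle h_z|w_Z(rk)|\psi\rangle\big|^2dr .
\]
By (\ref{Pars}), both sums are bounded by $\mathrm{const}\,|k|^2$. This proves (\ref{BN}).

\subsection{Noise of infinite variance}

Let $\Lambda=\sqrt{2\pi}\,\mathbb Z^{2n}$, and let $\phi$ now be a function for which $\{\phi_z\}_{z\in\Lambda}$ is an orthonormal basis. The normalized indicator of $[0,\sqrt{2\pi}]^n$ is an example. Let $Z$ be any integer matrix with $\det Z=\pm1$, so that $Z\Lambda=\Lambda$. Take $a$ uniformly distributed in a cell of $\Lambda$, independently of the phases. Then
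\[
U=\sum_{z\in\Lambda}e^{i\vartheta_z}|\phi_{Z(z+a)}\rangle\langle\phi_{z+a}|
\]
is unitary. With $\chi_\phi(k)=\langle\phi|w(k)|\phi\rangle$, its average is
\begin{align*}
\Phi\big(w(k)\big)&=\chi_\phi(k)\int\frac{dz}{(2\pi)^n}\,e^{ik\cdot Zz}|\phi_z\rangle\langle\phi_z|\\
&=\chi_\phi(k)\,\chi_\phi(Z^Tk)^*\,w(Z^Tk).
\end{align*}
This has the form (\ref{G}) with a non-Gaussian noise factor, although $Z$ need not be symplectic. There is no conflict with Theorem \ref{T2}, because the indicator has infinite variance of momentum.

If $\phi$ had finite variances of both position and momentum, $\chi_\phi$ would be twice continuously differentiable and (\ref{BN}) would hold. For $n=1$ and $Z=\mathrm{diag}(1,-1)$, Theorem \ref{T2} forbids this. So the Balian--Low theorem \cite{Bal,Bat}, which states that no such basis exists, is a special case of the rigidity.

\begin{thebibliography}{99}

\bibitem{Lind} G. Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976).

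\bibitem{CL} A. O. Caldeira and A. J. Leggett, Physica A \textbf{121}, 587 (1983).

\bibitem{HPZ} B. L. Hu, J. P. Paz, and Y. Zhang, Phys. Rev. D \textbf{45}, 2843 (1992).

\bibitem{BCK} H. Bateman, Phys. Rev. \textbf{38}, 815 (1931); P. Caldirola, Nuovo Cimento \textbf{18}, 393 (1941); E. Kanai, Prog. Theor. Phys. \textbf{3}, 440 (1948).

\bibitem{Dek} H. Dekker, Phys. Rep. \textbf{80}, 1 (1981).

\bibitem{DMD} A. V. Dodonov, S. S. Mizrahi, and V. V. Dodonov, Phys. Rev. E \textbf{75}, 011132 (2007); arXiv:quant-ph/0609144.

\bibitem{KLS} V. G. Kupriyanov, S. L. Lyakhovich, and A. A. Sharapov, arXiv:quant-ph/0505023.

\bibitem{GK} D. M. Gitman and V. G. Kupriyanov, arXiv:hep-th/0605025.

\bibitem{Bud} A. A. Budini, Phys. Rev. A \textbf{64}, 052110 (2001).

\bibitem{DF} L. Di\'osi and L. Ferialdi, Phys. Rev. Lett. \textbf{113}, 200403 (2014).

\bibitem{CRV} E. Calzetta, A. Roura, and E. Verdaguer, Physica A \textbf{319}, 188 (2003); arXiv:quant-ph/0011097.

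\bibitem{FRH} C. H. Fleming, A. Roura, and B. L. Hu, Ann. Phys. (N.Y.) \textbf{326}, 1207 (2011); arXiv:1004.1603.

\bibitem{Hogg} C. R. Hogg, J. Glatthard, F. Cerisola, and J. Anders, arXiv:2406.05030.

\bibitem{LW} C. D.-Y. Lee and J. Watrous, Quantum \textbf{4}, 253 (2020).

\bibitem{BBS} C. B\"acker, K. Beyer, and W. T. Strunz, arXiv:2603.17010.

\bibitem{Wat} J. Watrous, Quantum Inf. Comput. \textbf{9}, 406 (2009).

\bibitem{KLPR} D. W. Kribs, J. Levick, R. Pereira, and M. Rahaman, arXiv:2306.04077.

\bibitem{BD} B. V. R. Bhat and R. Devendra, arXiv:2512.23598.

\bibitem{HW} A. S. Holevo and R. F. Werner, Phys. Rev. A \textbf{63}, 032312 (2001).

\bibitem{GF} B. Gu and I. Franco, arXiv:1904.12977.

\bibitem{KM} B. K\"ummerer and H. Maassen, Commun. Math. Phys. \textbf{109}, 1 (1987).

\bibitem{LS} L. J. Landau and R. F. Streater, Linear Algebra Appl. \textbf{193}, 107 (1993).

\bibitem{ISS} J. S. Ivan, K. K. Sabapathy, and R. Simon, Phys. Rev. A \textbf{84}, 042311 (2011); arXiv:1012.4266.

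\bibitem{CO} T. K. Caughey and M. E. J. O'Kelly, J. Appl. Mech. \textbf{32}, 583 (1965).

\bibitem{Con} A. Connes, Ann. Math. \textbf{104}, 73 (1976).

\bibitem{Bat} G. Battle, Lett. Math. Phys. \textbf{15}, 175 (1988).

\bibitem{HR} U. Haagerup and M. R{\o}rdam, Duke Math. J. \textbf{77}, 627 (1995).

\bibitem{Gao} L. Gao, arXiv:1605.06846; M. Gerhold and O. Shalit, arXiv:2208.07388.

\bibitem{DGM} I. Daubechies, A. Grossmann, and Y. Meyer, J. Math. Phys. \textbf{27}, 1271 (1986).

\bibitem{Bal} R. Balian, C. R. Acad. Sci. Paris \textbf{292}, 1357 (1981); F. Low, in \emph{A Passion for Physics} (World Scientific, Singapore, 1985).

\end{thebibliography}

\end{document}
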